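# A short proof of Kushnirenko's theorem for doubly stochastic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frej and Huczek characterized the doubly stochastic operators whose sequence entropy vanishes along every sequence. We give a short, self-contained proof of their theorem, for every probability space and every $1\le p<\infty$. One elementary inequality replaces the passage through the Rokhlin metric, Kushnirenko's approximation lemma and the compactness of orbits. No structure theorem of Jacobs–de Leeuw–Glicksberg theory is assumed. The proof also gives a quantitative form of the theorem.

## 1. The theorem

Let $(X,\Sigma,\mu)$ be a probability space. Scalars are complex, $\langle f,g\rangle=\int f\bar g\,d\mu$, and logarithms are natural. A linear operator $T$ on $L^1(\mu)$ is *doubly stochastic* if it is positive, fixes $1$ and preserves integrals. It is then a contraction on every $L^r$, $1\le r\le\infty$.

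Let $\nu$ be the product of $\mu$ and Lebesgue measure on $X\times[0,1]$. For measurable $f:X\to[0,1]$, let $\alpha_f$ be the partition of $X\times[0,1]$ into the subgraph $G_f=\{(x,s):s\le f(x)\}$ and its complement. Following [DF, FH], for a finite family $\mathcal F$ of such functions and a sequence $A=(t_1<t_2<\cdots)$ of positive integers, put
$$
h_A(T,\mathcal F)=\limsup_{n\to\infty}\frac1n\,H\Big(\bigvee_{k=1}^n\bigvee_{f\in\mathcal F}\alpha_{T^{t_k}f}\Big),
$$
where $H$ is Shannon entropy with respect to $\nu$. The operator $T$ is *null* if all these numbers are $0$.

An *eigenfunction* of $T$ will always have an eigenvalue of modulus $1$. We say that $T$ has *discrete spectrum* on $V$ if $V$ is the closed linear span of the eigenfunctions it contains.

The theorem refers to two decompositions.

* The *Jacobs–de Leeuw–Glicksberg (JdLG) decomposition* is $L^p=E_{\rm rev}\oplus E_{\rm aws}$. Here $E_{\rm rev}=\operatorname{ran}Q$ and $E_{\rm aws}=\ker Q$, where $Q$ is the minimal idempotent of the weak operator closure of $\{T^n:n\ge0\}$. We construct $Q$ in Section 2.
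* The *Nagy–Foiaş decomposition* [NF, Theorem I.3.2] is the unique orthogonal decomposition $L^2=\mathscr H_{\rm uni}\oplus\mathscr H_{\rm cnu}$ into invariant subspaces such that $T$ is unitary on $\mathscr H_{\rm uni}$ and is not unitary on any nonzero reducing subspace of $\mathscr H_{\rm cnu}$.

**Theorem** (Frej–Huczek [FH, Theorem 5.4]). *Let $T$ be doubly stochastic and $1\le p<\infty$. The following are equivalent.*

1. *$T$ is null.*
2. *$L^p=V\oplus W$, where $T$ has discrete spectrum on $V$ and $\|T^nf\|_p\to0$ for every $f\in W$.*
3. *$\|T^nf\|_p\to0$ for every $f\in E_{\rm aws}$.*

*If $p=2$, they are also equivalent to:*

4. *$T$ has discrete spectrum on $\mathscr H_{\rm uni}$, and $\|T^nf\|_2\to0$ for every $f\in\mathscr H_{\rm cnu}$.*

The exponent must be finite: on $L^\infty$, an irrational rotation satisfies (1) but not (2).

### Previous work

Kushnirenko [K] proved that an invertible measure-preserving map is null exactly when it has discrete spectrum. The only proof of the operator theorem that I know is the one in [FH], which adapts his method in two stages.

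The first stage shows that nullity is equivalent to precompactness of all orbits. A non-precompact orbit is turned into a sequence of partitions separated in the Rokhlin metric. Positive entropy then follows from a pigeonhole argument and a version of Kushnirenko's approximation lemma, which is left as an exercise [FH, Lemma 5.7]. The recent treatment of general families of partitions by Li, Yu and Zhong takes the same route and includes a proof of such a lemma [LYZ, Lemma 2.2 and Proposition 3.1].

The second stage quotes two JdLG structure theorems from [EFHN, Chapter 16]. One says that precompact orbits in $E_{\rm aws}$ tend to $0$. The other says that $E_{\rm rev}$ is spanned by eigenfunctions. That theory is built on Ellis's theorem and harmonic analysis on compact groups.

For maps there is a second method, which selects times using weak mixing. It goes back to Saleski [S] and Hulse [H]. Huang, Maass and Ye [HMY] used it to show that the largest sequence entropy of a partition is its conditional entropy given the Kronecker factor. It relies on the indicators of the partition evolving linearly under $T$. This fails for operators, since $1_{G_{Tf}}$ is in general not $(T\otimes I)1_{G_f}$.

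### What is new

The key observation is that $1_{G_f}$ becomes linear in $f$ when it is tested against a function of $x$ alone. This gives Lemma 1, which makes the second method available for operators. With the test function $T^n(f-Qf)$, it yields (1)⇒(3) directly from the definition of $Q$.

This removes the Rokhlin metric, the approximation lemma, the pigeonhole argument and the first structure theorem. It also gives an explicit entropy estimate (Section 7), which I believe is new.

The other ingredients are classical, and we prove them in full. Section 4 obtains the second structure theorem, for all $p$ at once, by adapting the invariant-kernel argument from the theory of weak mixing (see [F, Chapter 4]). Section 5 is Kushnirenko's covering argument. Beyond basic functional analysis and the basic rules for Shannon entropy, we use only the mean ergodic theorem for Hilbert space contractions and the spectral theorem for compact self-adjoint operators.

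## 2. The projection $Q$

Let $\mathcal S$ be the closure of $\{T^n:n\ge0\}$ in the weak operator topology of $L^2$. It is compact and consists of doubly stochastic operators. Since multiplication is separately continuous, it is a commutative semigroup.

Approximation by bounded functions shows that $R\mapsto\langle Rf,g\rangle$ is continuous on $\mathcal S$ whenever $f\in L^r$ and $g\in L^{r'}$, with $r,r'\in[1,\infty]$ conjugate. In particular, $\mathcal S$ is also the weak operator closure of the powers of $T$ on $L^p$.

The *minimal idempotent* is the idempotent $Q$ in the minimal ideal $\bigcap_{R\in\mathcal S}R\mathcal S$. To construct it, note that by commutativity the compact sets $R\mathcal S$ have the finite intersection property. Take $R_0$ in their intersection, write $R_0=R_0^2U$ with $U\in\mathcal S$, and put $Q=R_0U$. Then $Q^2=Q$, and $Q$ lies in the intersection. Any other such idempotent $Q'$ satisfies $Q=QQ'=Q'$.

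We use three properties of $Q$.

* **(Q1)** For every $R\in\mathcal S$ there is $U\in\mathcal S$ with $UR=Q$. This is the definition.
* **(Q2)** $Q$ lies in the closure of $\{T^n:n\ge N\}$ for every $N$. This follows from (Q1) with $R=T^N$.
* **(Q3)** On $L^2$, $Q$ is an orthogonal projection commuting with $T$, and $T$ is unitary on $K=QL^2$. Indeed, $Q$ is a contractive idempotent, and by (Q1) with $R=T$ the contraction $T|_K$ has a contractive inverse.

## 3. Proof of (1)⇒(3)

Let $\eta(s)=-s\log s-(1-s)\log(1-s)$. Since $-\log s\ge1-s$, we have $\eta(s)\ge2s(1-s)$. We regard functions on $X$ also as functions on $X\times[0,1]$.

**Lemma 1.** *For measurable $g:X\to[0,1]$ and $w:X\to[-1,1]$, and any finite measurable partition $\xi$ of $X\times[0,1]$,*
$$
\langle g,w\rangle\le H(\alpha_g\mid\xi)+\sum_{B\in\xi}\Big|\int_Bw\,d\nu\Big|.
$$

*Proof.* Let $a=1_{G_g}$ and $u=\mathbb E_\nu(a\mid\xi)$. By Fubini's theorem,
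$$
\langle g,w\rangle=\int aw\,d\nu\le\int|a-u|\,d\nu+\int uw\,d\nu .
$$
The first term on the right equals $\int2u(1-u)\,d\nu$, which is at most $\int\eta(u)\,d\nu=H(\alpha_g\mid\xi)$. The second is at most the stated sum, because on each $B\in\xi$ the function $u$ is a constant in $[0,1]$. ∎

Fix a measurable $f:X\to[0,1]$ and put
$$
w_n=T^n(f-Qf)=(I-Q)T^nf,\qquad \delta(f)=\lim_n\|w_n\|_2=\inf_n\|w_n\|_2 .
$$
Then $w_n$ takes values in $[-1,1]$, and $\langle T^nf,w_n\rangle=\|w_n\|_2^2$ by (Q3). For every finite partition $\xi$, Lemma 1 therefore gives
$$
\delta(f)^2\le H(\alpha_{T^nf}\mid\xi)+\sum_{B\in\xi}\Big|\int_BT^n(f-Qf)\,d\nu\Big|.
$$
The function $R\mapsto\sum_{B\in\xi}|\int_BR(f-Qf)\,d\nu|$ is continuous on $\mathcal S$ and vanishes at $R=Q$. By (Q2), the last sum is arbitrarily small for arbitrarily large $n$. So we can choose $A=(t_1<t_2<\cdots)$ inductively such that
$$
H\Big(\alpha_{T^{t_k}f}\;\Big|\;\bigvee_{j<k}\alpha_{T^{t_j}f}\Big)\ge\delta(f)^2-\frac1k .
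$$
By the chain rule for entropy,
$$
h_A(T,\{f\})\ge\delta(f)^2. \tag{$*$}
$$

If $T$ is null, then $\delta(f)=0$. Since $|w_n|\le1$, it follows that $\|T^n(I-Q)f\|_p\to0$. The $[0,1]$-valued functions span a dense subspace of $L^p$, and the operators $T^n(I-Q)$ have norm at most $2$. Hence the convergence holds for every $f\in L^p$. This is (3).

## 4. Proof of (3)⇒(2)

Take $V=QL^p$ and $W=\ker Q$, and apply the following lemma.

**Lemma 2.** *Every doubly stochastic $T$ has discrete spectrum on $QL^p$.*

*Proof.* Let $E$ be the linear span of the bounded eigenfunctions of $T$ in $K$, so that $E\subset QL^p$. The bounded real functions $f$ with $Qf=f$ span a dense subspace of $QL^p$. Fix such an $f$, and let $g\in L^1$ annihilate $E$. Since $L^{p'}\subset L^1$, by the Hahn–Banach theorem it suffices to show that $\langle f,g\rangle=0$.

By the mean ergodic theorem for $T\otimes T$, the kernels
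$$
\frac1N\sum_{n<N}T^nf(x)\,T^nf(y)
$$
converge in $L^2(\mu\times\mu)$. They are real, symmetric and uniformly bounded, so the limit is real, symmetric and bounded. Its integral operator $C$ maps $L^1$ into $L^\infty$, and by dominated convergence
$$
\langle C\varphi,\psi\rangle=\langle\varphi,C\psi\rangle=\lim_N\frac1N\sum_{n<N}\langle\varphi,T^nf\rangle\langle T^nf,\psi\rangle
\qquad(\varphi,\psi\in L^1). \tag{$**$}
$$
Since $T^nf\in K$, this shows that $CL^1\subset K$. Since $T$ is unitary on $K$, it also shows that $\langle CT\varphi,T\psi\rangle=\langle C\varphi,\psi\rangle$ for $\varphi,\psi\in K$. Thus $C|_K$ is a self-adjoint Hilbert–Schmidt operator commuting with $T|_K$.

An eigenspace of $C|_K$ for a nonzero eigenvalue is finite-dimensional, is $T$-invariant and consists of bounded functions. Diagonalizing the unitary $T$ on it shows that it lies in $E$. So every eigenvector $\psi$ of $C|_K$, including those with eigenvalue $0$, satisfies $C\psi\in E$, and hence $\langle Cg,\psi\rangle=\langle g,C\psi\rangle=0$. These eigenvectors span a dense subspace of $K$, and $Cg\in K$. Therefore $Cg=0$, and $(**)$ gives
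$$
\frac1N\sum_{n<N}|\langle T^nf,g\rangle|^2\longrightarrow0 .
$$

Consequently, for each $m\ge1$ there is $n_m$ with $\sum_{k=0}^m|\langle T^{k+n_m}f,g\rangle|^2<1/m$. A cluster point $R\in\mathcal S$ of the sequence $(T^{n_m})$ satisfies $\langle T^kRf,g\rangle=0$ for all $k\ge0$. By continuity, $\langle URf,g\rangle=0$ for all $U\in\mathcal S$. Now (Q1) gives $\langle f,g\rangle=\langle Qf,g\rangle=0$. ∎

## 5. Proof of (2)⇒(1)

**Lemma 3.** *Let $0<\varepsilon\le\frac12$. Suppose that every $T^nf$, with $n\ge0$ and $f\in\mathcal F$, is within $L^1$-distance $\varepsilon$ of one of finitely many measurable functions $g_j:X\to[0,1]$. Then $h_A(T,\mathcal F)\le|\mathcal F|\,\eta(\varepsilon)$ for every $A$.*

*Proof.* The set $G_f$ is determined by $G_g$ and $G_f\triangle G_g$, and $\nu(G_f\triangle G_g)=\|f-g\|_1$. Hence $H(\alpha_f\mid\alpha_g)\le\eta(\|f-g\|_1)$ for all $[0,1]$-valued $f,g$.

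Put $\xi=\bigvee_j\alpha_{g_j}$. Since $\eta$ increases on $[0,\frac12]$, we get $H(\alpha_{T^nf}\mid\xi)\le\eta(\varepsilon)$ for all $n$ and all $f\in\mathcal F$. Therefore
$$
H\Big(\bigvee_{k=1}^n\bigvee_{f\in\mathcal F}\alpha_{T^{t_k}f}\Big)\le H(\xi)+n\,|\mathcal F|\,\eta(\varepsilon).
$$
Divide by $n$ and let $n\to\infty$. ∎

Since $T$ is a contraction, the functions with totally bounded orbit form a closed subspace of $L^p$. This subspace contains every eigenfunction and every function whose orbit tends to $0$. Under (2) it is therefore all of $L^p$. As $\|\cdot\|_1\le\|\cdot\|_p$, Lemma 3 applies to every $\mathcal F$ with arbitrarily small $\varepsilon$. So $T$ is null.

## 6. Condition (4)

Let $p=2$. Condition (4) is a special case of (2).

Conversely, assume (3). By (Q3) and Lemma 2, $L^2=K\oplus\ker Q$ is an orthogonal decomposition into invariant subspaces, and $T$ is unitary with discrete spectrum on $K$. All orbits in $\ker Q$ tend to $0$, so $T$ is not unitary on any nonzero subspace of $\ker Q$. This decomposition is therefore the Nagy–Foiaş decomposition, and (4) holds. The theorem is proved. ∎

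## 7. A quantitative form

The same proof measures how far an arbitrary operator is from being null.

**Corollary.** *Let $T$ be doubly stochastic, let $f:X\to[0,1]$ be measurable, and let $\delta=\lim_n\|T^n(f-Qf)\|_2$. Then $\delta\le\frac12$ and*
$$
\delta^2\le\sup_Ah_A(T,\{f\})\le\eta(\delta).
$$

*Proof.* The lower bound is $(*)$. Since $Q$ is an orthogonal projection fixing the constants, $\delta\le\|f-Qf\|_2\le\|f-\frac12\|_2\le\frac12$. If $\delta=\frac12$, the upper bound is the trivial bound $\log2$.

Otherwise, choose $\varepsilon>0$ with $\delta+2\varepsilon\le\frac12$. The orbit of $Qf$ consists of $[0,1]$-valued functions. It is totally bounded in $L^1$, by Lemma 2 and the last paragraph of Section 5. Moreover, $\|T^nf-T^nQf\|_1\le\delta+\varepsilon$ for all but finitely many $n$. Apply Lemma 3, taking as the $g_j$ a finite $\varepsilon$-net in the orbit of $Qf$ together with the finitely many exceptional $T^nf$. This gives $h_A(T,\{f\})\le\eta(\delta+2\varepsilon)$ for every $A$. Let $\varepsilon\to0$. ∎

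## References

[DF] T. Downarowicz and B. Frej, *Measure-theoretic and topological entropy of operators on function spaces*, Ergodic Theory Dynam. Systems 25 (2005), 455–481.

[EFHN] T. Eisner, B. Farkas, M. Haase and R. Nagel, *Operator Theoretic Aspects of Ergodic Theory*, Graduate Texts in Mathematics 272, Springer, 2015.

[FH] B. Frej and D. Huczek, *Doubly stochastic operators with zero entropy*, Ann. Funct. Anal. 10 (2019), 144–156. Numbering follows arXiv:1803.07882.

[F] H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton University Press, 1981.

[HMY] W. Huang, A. Maass and X. Ye, *Sequence entropy pairs and complexity pairs for a measure*, Ann. Inst. Fourier 54 (2004), 1005–1028.

[H] P. Hulse, *Sequence entropy and subsequence generators*, J. London Math. Soc. (2) 26 (1982), 441–450.

[K] A. G. Kushnirenko, *On metric invariants of entropy type*, Russian Math. Surveys 22 (1967), no. 5, 53–61.

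[LYZ] J. Li, T. Yu and X. Zhong, *The equivalence of precompactness, zero maximal pattern entropy and bounded mean complexity for finite partitions*, arXiv:2603.19772 (2026).

[S] A. Saleski, *Sequence entropy and mixing*, J. Math. Anal. Appl. 60 (1977), 58–66.

[NF] B. Sz.-Nagy and C. Foiaş, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.
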